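\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ol}{\overline}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
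\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[The optimal weight bound for crystalline lifts]{The optimal weight bound for crystalline lifts of two-dimensional mod $p$ automorphic Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a totally real field and let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible and automorphic. We prove that $\rho$ has an automorphic crystalline lift of every parallel weight $k\ge\max(p^2-p+2,5)$ allowed by its determinant. The lift needs no additional level and can be given any compatible central character, even when $\rho$ is badly dihedral. The bound on $k$ is best possible for every $p$.
\end{abstract}

\maketitle

\section{Introduction}

An odd irreducible representation $\rho:G_\Q\to\GL_2(\Fpbar)$ comes from a modular form of level prime to $p$, and for $p$ odd the least possible weight is at most $p^2-1$ (see \cite{se,ed}). The character of the form can be any compatible lift of the residual character, with one kind of exception: Serre noticed that this may fail when $p=2$ or $3$ and $\rho$ is induced from $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$ respectively (see \cite{ca}).

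Now let $F$ be a totally real field, let $\epsilon$ be the $p$-adic cyclotomic character, and let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible and automorphic. If $\rho$ comes from a Hilbert modular form of parallel weight $k$ and level prime to $p$, then
\begin{equation}\label{eq:det}
\det\rho|_{I_v}=\ol\epsilon^{\,k-1}|_{I_v}\quad\text{for all } v|p,
\end{equation}
where $I_v$ is the inertia group. Diamond and Reduzzi \cite[Theorem~1.1]{dr} proved the converse for all sufficiently large $k$, without giving a bound. They also controlled the level and character of the lift, provided that $\rho$ is not \emph{badly dihedral}. This term means that $\rho$ is induced from a totally imaginary quadratic extension $F(\delta)$, where $\delta^p\in F^\times$ generates the $p$th power of a fractional ideal.

In this paper we find the best bound on $k$ that is valid for all $F$, and we show that from this bound onwards badly dihedral representations are no exception.

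We use the normalizations of \cite{dr}. Thus $D_{k,w}$ is the discrete series representation of $\GL_2(\R)$ of weight $k$ and central character $t\mapsto t^{-w}$, and $\pi$ is holomorphic of weight $(\vec k,w)$ if $\pi_\tau\cong D_{k_\tau,w}$ with $k_\tau\ge2$ for all $\tau|\infty$. Given an ideal $\gn\subset\CO_F$ prime to $p$, we say that $\rho$ is \emph{automorphic with prime-to-$p$ conductor dividing $\gn$} if $\rho\cong\ol\rho_\pi$ for some cuspidal holomorphic $\pi$ whose conductor divides $\gn p^r$ for some $r$.

\begin{theorem}\label{main}
Let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible and automorphic with prime-to-$p$ conductor dividing $\gn$, and let
$$k\ge\max(p^2-p+2,\,5).$$
Let $\psi$ be a finite order Hecke character of $F$ of conductor dividing $\gn$, totally of parity $k$, such that $\det\rho=\ol\psi\,\ol\epsilon^{\,k-1}$. Then there is a cuspidal automorphic representation $\pi$ of $\GL_2(\A_F)$ with the following properties:
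\begin{itemize}
\item $\ol\rho_\pi\cong\rho$;
\item $\pi_\tau\cong D_{k,k}$ for all $\tau|\infty$;
\item the conductor of $\pi$ divides $\gn$, so that $\pi_v$ is unramified for all $v|p$;
\item the central character of $\pi$ is $\psi^{-1}|\ |^{-k}$.
\end{itemize}
\end{theorem}

If \eqref{eq:det} holds then such a $\psi$ exists for a suitable $\gn$. One takes the Teichm\"uller lift of $\ol\epsilon^{\,1-k}\det\rho$, multiplied by the quadratic character of $F(\sqrt{-3})$ when $p=2$ and $k$ is odd. So Theorem~\ref{main} contains both parts of \cite[Theorem~1.1]{dr}. Its bound cannot be lowered for any $p$:

\begin{theorem}\label{sharp}
\begin{enumerate}
\item Let $p$ be odd, let $F$ be a real quadratic field in which $p$ is inert, and let $k=p^2-p+1$. There is an irreducible automorphic $\rho$ satisfying \eqref{eq:det} which does not arise from any $\pi$ that is unramified above $p$ and has $\pi_\tau\cong D_{k,k}$ for all $\tau|\infty$.
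\item Let $p=2$ and $k=4$. The assertion of Theorem~\ref{main} is false when $F=\Q(\sqrt{105})$, $\gn=\CO_F$, $\rho$ is the $\GL_2(\F_2)$-valued representation defined by $X^3+2X-2$, and $\psi$ is the quadratic character of $F(\sqrt5)/F$.
\end{enumerate}
\end{theorem}

For a given field one can often do better. Define
$$\kappa(e,f)=\begin{cases}
p^2-p+1&\text{if } e=1,\ f=1,\\
p^2-p+2&\text{if } e=1,\ f>1,\\
2+\lceil(2p-3)/e\rceil&\text{if } e>1,\ f=1,\\
2+\lceil(2p-2)/e\rceil&\text{if } e>1,\ f>1,
\end{cases}$$
and write $e_v$ and $f_v$ for the ramification index and residue degree of $v|p$. Since $\kappa(e,f)\le p^2-p+2$, the following result implies Theorem~\ref{main}.

\begin{theorem}\label{local}
Theorem~\ref{main} remains true if the bound on $k$ is replaced by the following conditions: $k\ge\kappa(e_v,f_v)$ for all $v|p$, and $k\ge5$ if $p=2$ and $\rho$ is badly dihedral.
\end{theorem}

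We do not claim that these finer bounds are optimal for each individual field $F$.

The proof has a local and a global part. The local part (Section~\ref{sec:ring}) shows that for $k\ge\kappa(e,f)$ the reduction of the algebraic representation of parallel weight $k$ contains every Serre weight of dimension greater than one with the right central character. For large $k$ this follows from Rozensztajn's asymptotic formula \cite{ro}, and it is reproved in \cite[Proposition~2.1]{dr} by shifting weights. We use an exact formula for the multiplicities, of the type found by Chastkofsky \cite{ch} and Jantzen \cite{ja}. Related multiplicity questions are treated by Wiersema \cite{wi} over $\Q$, and by Dieulefait \cite{di}, who finds ranges of weights in which no multiplicity exceeds one.

The global part (Section~\ref{sec:lift}) deals with the obstruction to lifting cohomology classes, which is concentrated at elliptic points. In \cite[Lemma~4.11]{bdj} and \cite[\S3]{dr} this obstruction is shown to vanish when $\rho$ is not badly dihedral. We compute enough of it in the remaining case, using the description of Hecke operators on fixed points that underlies the work of Treumann and Venkatesh \cite{tv}. If there is no lift, then the trace of a certain element of order $p$ on the algebraic representation is determined by its Jordan blocks on the Jordan--H\"older factors of the reduction. By placing this element suitably in the trees at the primes above $p$, we show that the trace is too small for this to happen. Theorem~\ref{sharp} is proved in Section~\ref{sec:sharp}.

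Emerton, Gee, Pan and Zhu \cite{egpz} have recently constructed Galois-theoretic lifts on prescribed components of local deformation rings in any regular weight. Their theorem assumes that local lifts exist, and it does not assert that the global lifts are automorphic. It also needs the Taylor--Wiles hypotheses, which every badly dihedral representation violates. The proof of Theorem~\ref{local} uses no deformation theory.

\section{Multiplicities in the Grothendieck ring}\label{sec:ring}

Let $\F$ be a field with $q=p^f$ elements. Fix an embedding $\tau_0:\F\to\Fpbar$ and put $\tau_i=\tau_0^{p^i}$ for $i\in\Z/f\Z$. A virtual algebraic representation $r$ of $\GL_2$ defines, through $\tau_i$, a class $r_{[i]}$ in the Grothendieck ring of $\Fpbar$-representations of $\GL_2(\F)$. We say that $V$ \emph{contains} $V'$ if $[V]-[V']$ is effective. Twists are by powers of the determinant. Put
$$S_t=\bigotimes_{i\in\Z/f\Z}\Sym^t_{[i]}.$$
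The twists of $S_{p-1}$ are called \emph{Steinberg}.

\begin{proposition}\label{prop:JH}
Let $e\ge1$ and $k\ge\kappa(e,f)$. Then $S_{k-2}^{\otimes e}$ contains every irreducible representation of $\GL_2(\F)$ of dimension greater than one with the same central character.
\end{proposition}

Let $R$ be the character ring of $\GL_2$, that is, the ring of symmetric Laurent polynomials in $a,b$, graded by total degree. It has the basis
$$\br{N,c}=(ab)^{(c-N+1)/2}\,\frac{a^N-b^N}{a-b}\qquad(N\ge1,\ c\equiv N-1\bmod2),$$
where $\br{N,c}$ has dimension $N$ and degree $c$. Write $\br N=\br{N,N-1}$ for the character of $\Sym^{N-1}$, and $\br0=0$. By the Clebsch--Gordan rule, $\br h\br N$ is a sum of basis elements, one of each dimension $M$ such that
\begin{equation}\label{eq:CG}
|h-N|\le M\le h+N,\qquad M+h+N\text{ odd}.
\end{equation}
Let $\phi$ be the endomorphism of $R$ given by $a\mapsto a^p$, $b\mapsto b^p$. For $N\ge0$ and $0\le s\le p-1$, clearing denominators shows that
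\begin{equation}\label{eq:digits}
\br{pN+s}=\br s\,\phi\br{N+1}+(ab)^s\br{p-s}\,\phi\br N.
\end{equation}
Let $\mathcal L=\{(ab)^m\br{p-s}:0\le m,s\le p-1\}$. Every irreducible representation of $\GL_2(\F)$ has the form $\bigotimes_i(\ell_i)_{[i]}$ with $\ell_i\in\mathcal L$.

\begin{lemma}\label{lem:mult}
Let $\sigma=\bigotimes_i(\ell_i)_{[i]}$, where $\ell_i\in\mathcal L$ has dimension $p-s_i$, and assume $\dim\sigma>1$. Let $V=\prod_i(r_i)_{[i]}$ with $r_i\in R$ homogeneous, and assume that $\sum_i(\deg r_i-\deg\ell_i)p^i\equiv0\bmod q-1$, so that the central characters agree. Let $(c_i)$ be the unique solution in integers of
\begin{equation}\label{eq:deg}
\deg r_i+c_i=\deg\ell_i+pc_{i+1}\qquad(i\in\Z/f\Z).
\end{equation}
Then the multiplicity of $\sigma$ in $V$ is
$$\sum_{(N_i)}\ \prod_{i\in\Z/f\Z}\mu_i(N_i,N_{i+1}).$$
The sum is over tuples of positive integers with $N_i\equiv c_i+1\bmod2$, and $\mu_i(N,N')$ is the sum of the coefficients in $r_i\br N$ of the basis elements whose dimension lies in $\{pN'-s_i,\,pN'+s_i\}$.
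\end{lemma}

\begin{proof}
The products $\ell\,\phi\br{N,c}$ with $\ell\in\mathcal L$ form a basis of $R$, because their leading monomials run once through the dominant monomials. We may therefore define $\partial_\ell:R\to R$ by $r=\sum_\ell\ell\,\phi(\partial_\ell r)$. Put $\partial=\partial_{\ell_{f-1}}\circ\cdots\circ\partial_{\ell_0}$. For $r\in R$, let $\mu(r)$ be the trace of $z\mapsto\partial(rz)$ in the basis $\br{N,c}$. This operator sends $\br{N,c}$ to a combination of elements $\br{N',c'}$ with $N'\le N/q+O(1)$ and $|c'|\le|c|/q+O(1)$. So the trace is a finite sum, and the usual cyclic invariance holds when the operator is composed with multiplication by an element of $R$.

If $r=\prod_{i=0}^{f-1}\phi^i(r_i)$, the operator is the composite of the maps $z\mapsto\partial_{\ell_i}(r_iz)$. By \eqref{eq:digits}, the coefficient of $\br{N',c'}$ in $\partial_{\ell_i}\br{M,c}$ is $1$ if $M=pN'\pm s_i$ and $c=\deg\ell_i+pc'$, and is $0$ otherwise. Hence $\mu(r)$ is the sum in the statement, or zero if \eqref{eq:deg} has no integral solution.

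It remains to show that $\mu(r)$ is the multiplicity of $\sigma$ in $r_{[0]}$ for all $r$. We have $\partial(r\phi^f(y)z)=y\,\partial(rz)$, so cyclic invariance gives $\mu(r\phi^f(y))=\mu(ry)$. Both linear forms thus vanish on the ideal generated by the elements $y-\phi^f(y)$. Modulo this ideal, $R$ is spanned by the products $\prod_{i=0}^{f-1}\phi^i(\ell'_i)$ with $\ell_i'\in\mathcal L$; this follows by induction on the highest weight, using $(ab)^{q-1}\equiv1$. So we may assume that $r_i=\ell_i'$. A nonzero term of $\mu(r)$ then satisfies
$$p(N_{i+1}-1)+(\dim\ell_i-1)\le(p-1)+(N_i-1)\quad\text{for all }i.$$
If $\max N_i\ge2$, this forces $N_i=2$ and $\dim\ell_i=1$ for all $i$, contrary to our assumption. So all $N_i=1$, and hence $\dim\ell_i'=\dim\ell_i$. Writing $\ell_i'=(ab)^{m_i}\ell_i$, we see that \eqref{eq:deg} has a solution in even integers exactly when $\sum m_ip^i\equiv0\bmod q-1$. Thus $\mu(r)$ is $1$ if the irreducible representation $r_{[0]}$ is $\sigma$, and $0$ otherwise.
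\end{proof}

Note that \eqref{eq:deg} and the congruences on the $N_i$ give
\begin{equation}\label{eq:parity}
pN_{i+1}\pm s_i\equiv\deg r_i+N_i\bmod2.
\end{equation}
So the parity condition in \eqref{eq:CG} will always hold automatically.

\begin{proof}[Proof of Proposition~\ref{prop:JH}]
Put $t=k-2$ and $h=k-1$, and take $r_i=\br h^e$ in Lemma~\ref{lem:mult}. All terms of the sum are non-negative, so we need only find one that is positive.

Suppose that $e=1$. Write $h=pu+r$ with $0\le r\le p-1$, so that $u\ge p-1$. Choose $N_i\in\{u,u+1\}$ of the required parity. Since $N_i\le h$, it is enough to show that $|pN_{i+1}\pm s_i-h|\le N_i$ for one choice of sign. The smaller of these two absolute values is $|r-s_i|$ if $N_{i+1}=u$, and $|p-r-s_i|$ if $N_{i+1}=u+1$. It is therefore at most $p-1\le N_i$, except when $r=s_i=0$ and $N_{i+1}=u+1$, in which case it equals $p$. In that case we are done if $u\ge p$. Otherwise $h=p(p-1)$, so $f=1$ by the hypothesis on $k$, and $N_i=N_{i+1}=p$.

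Suppose that $e>1$. Then $t\ge1$, and \eqref{eq:CG} shows by induction on $e$ that
\begin{equation}\label{eq:all}
\br h^e\text{ contains a twist of }\br{m+1}\text{ whenever }0\le m\le et,\ m\equiv et\bmod2.
\end{equation}
Choose $N_i\in\{1,2\}$ of the required parity. Then $r_i\br{N_i}$ has a term of every dimension $M\le et+N_i$ with $M\equiv et+N_i\bmod2$. By \eqref{eq:parity}, it suffices to show that $pN_{i+1}-s_i-N_i\le et+1$. The left side is at most $2p-1$, and at most $2p-2$ if $f=1$. So the inequality follows from $k\ge\kappa(e,f)$.
\end{proof}

\begin{lemma}\label{lem:noSt}
If $p$ is odd, then $S_{p^2-p-1}$ has no Steinberg factor.
\end{lemma}

\begin{proof}
Put $h=p(p-1)$. By Lemma~\ref{lem:mult}, a Steinberg factor would give positive integers $N_i$ with $|pN_{i+1}-h|<N_i$ and $pN_{i+1}+h+N_i$ odd. The largest of them, $N$, satisfies $pN-h<N$, so $N<p$. The inequalities now force $N_i=p-1$ for all $i$, which violates the parity condition.
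\end{proof}

For badly dihedral representations we shall need factors of dimension prime to $p$. Call a representation \emph{rich} if it contains a representation $V'$ such that $p$ divides $\dim V'$ but does not divide the dimension of some Jordan--H\"older factor of $V'$. By the pigeonhole principle, any representation having $p$ factors of dimension prime to $p$, counted with multiplicity, is rich.

\begin{lemma}\label{lem:rich}
Let $k\ge\kappa(e,f)$. Assume that $e>1$ if $p\ge5$, and that $k\ge5$ if $p=2$. Then $S_{k-2}^{\otimes e}$ has a factor of dimension prime to $p$. It is rich, except possibly when $e=f=1$ and either $p=3$ and $k$ is even, or $(p,k)=(2,6)$.
\end{lemma}

\begin{proof}
Put $t=k-2$. We use the fact that $S_{t+p+1}$ contains a twist of $S_t$, which comes from multiplication by theta operators \cite[Lemmas~2.2 and~2.3]{dr}. We ignore twists in the rest of the proof.

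Let $p=2$ and $e=1$. By \eqref{eq:digits} we have $[S_3]=[S_1\otimes S_1]$, which contains a character. The representations $S_5$ and $S_7$ contain $S_2$ and $S_4$, which have odd dimension. As $S_3$, $S_5$ and $S_7$ have even dimension, they are rich. Hence so is $S_t$ for every $t\ge3$ other than $4$. Two applications of \eqref{eq:digits} give
$$[S_4]=\prod_i\bigl(1+\br2_{[i+1]}+\br2_{[i+2]}\bigr).$$
The expansion includes the term $1$. If $f>1$ it also includes $\br2_{[2]}^2$, which contains a second character.

Let $p=3$ and $e=1$. If $f=1$ and $t\ge5$ is odd, then $S_t$ has at least three factors, all of dimension $2$. If $f=1$ and $t\ge6$ is even, then $S_t$ contains $S_0$ or $S_6$, whose dimensions are prime to $3$. For $f>1$, exactly $2^f$ irreducible representations of dimension prime to $3$ have the central character of $S_t$, and at most two of them are characters. So Proposition~\ref{prop:JH} settles the case $f\ge3$. For $f=2$ it gives two factors of dimension $4$. There must be a third factor of dimension prime to $3$, because $\dim S_t=(t+1)^2\not\equiv8\bmod3$.

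Finally let $e>1$, and let $m\in\{0,1\}$ be congruent to $et$ modulo $2$. If $(p,m)=(2,1)$, then $S_t^{\otimes e}$ contains $S_3$ by \eqref{eq:all}. Otherwise \eqref{eq:all} allows us to take
$$V'=\bigl(\Sym^m_{[0]}\oplus\Sym^{2p-2-m}_{[0]}\bigr)\otimes\bigotimes_{i\ne0}\Sym^m_{[i]}.\qedhere$$
\end{proof}

\section{Lifting with prescribed level and character}\label{sec:lift}

Let $\rho$, $\gn$ and $\psi$ be as in Theorem~\ref{main}. The weight $k\ge2$ is arbitrary until Section~\ref{sub:end}, where we prove Theorem~\ref{local}.

\subsection{Notation}\label{sub:not}

Fix an isomorphism $\ol\Q_p\cong\C$, and let uniformizers correspond to geometric Frobenius elements. Let $\CO$ be the ring of integers of a finite extension of $\Q_p$, which we enlarge when necessary, and let $\varpi$ be a uniformizer. A bar denotes reduction modulo $\varpi$. The residue field of $v|p$ is written $\F_v$.

Let $d\in\{0,1\}$ be congruent to $[F:\Q]$ modulo $2$. Let $D$ be a quaternion algebra over $F$ which is split at all finite places and at exactly $d$ real places. We identify $D_f^\times$ with $\GL_2(\A_{F,f})$ and put
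$$Z=\A_{F,f}^\times,\quad U=U_1(\gn)=U_pU^p,\quad J=UZ,\quad X=D_f^\times/J,\quad \CG=D_+^\times/F^\times,$$
where $D_+^\times$ consists of the elements of totally positive reduced norm. Let $\mathfrak h$ be a point if $d=0$ and the upper half-plane if $d=1$. The group $\CG$ acts on $\mathfrak h$ and on $X$. It has finitely many orbits on $X$, and the stabilizers $\Gamma_z$ are finite if $d=0$ and Fuchsian if $d=1$.

A \emph{coefficient module} is a finitely generated $\CO$-module $W$ with a continuous action of $J$ which is trivial on $F^\times U^p$. Put
$$\CF(W)=\{\varphi:D_f^\times\to W\mid\varphi(gj)=j^{-1}\varphi(g)\text{ for }j\in J\}=\prod_{z\in X}W_z.$$
The group $D_f^\times$ acts by $(a\varphi)(g)=\varphi(a^{-1}g)$. For $z=gJ$, evaluation at $g$ identifies $W_z$ with $W$, on which $a\in gJg^{-1}$ acts as $g^{-1}ag$. By Shapiro's lemma,
$$H^j(W):=H^j(\CG,\CF(W))=\bigoplus_{z\in\CG\backslash X}H^j(\Gamma_z,W_z).$$
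These are the groups studied in \cite[\S3]{dr}. For a prime $x\nmid\gn p$, write $U_x\left(\begin{smallmatrix}\varpi_x&0\\0&1\end{smallmatrix}\right)U_x=\coprod h_\alpha U_x$. The operator $(T_x\varphi)(g)=\sum\varphi(gh_\alpha)$ commutes with $D_f^\times$, and so acts on $H^j(W)$.

Let $P\subset\CG$ be a nontrivial finite $p$-subgroup with $X^P\ne\emptyset$. There are finitely many such $P$ up to conjugacy. Being a subgroup of $\PGL_2(\C)$, each is cyclic or contains a Klein four-group. Fix a finite set $S$ of primes, containing those dividing $\gn p$, such that the following hold for all such $P$ and all $x\notin S$:
\begin{itemize}
\item every nontrivial element of $P$ is represented in $\GL_2(F_x)$ by a unit generating the maximal order of an unramified (possibly split) quadratic algebra;
\item if $P$ is not cyclic, it fixes only one vertex of the tree of $\PGL_2(F_x)$.
\end{itemize}
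The second condition can be met because two anticommuting elements of $D^\times$ generate a maximal order at almost all primes.

Put $\rho^*=(\rho\otimes\ol\epsilon)^\vee$. Let $\gm$ be the maximal ideal of $\CO[T_x:x\notin S]$ given by $T_x\mapsto\tr\rho^*(\mathrm{Frob}_x)$, and define
$$B(W)=H^d(W)_\gm.$$
We recall two standard facts; see \cite[\S\S3.3 and~3.5]{dr}. First, if $d=1$ then $H^0(W)_\gm=0$, as $\rho$ is irreducible, and the same holds for $H^2$ at any level for which the groups $\Gamma_z$ are torsion-free. So $B$ is left exact for both values of $d$, and $B(M)$ is torsion-free if $M$ is.

The second fact follows from the theorems of Eichler--Shimura and Jacquet--Langlands. Let $\Theta$ be a smooth representation of $U_p$ in characteristic zero. Suppose that the coefficient module $M$ is a lattice in
$$\Theta\otimes\bigotimes_{\tau}\bigl({\det}^{(w-k_\tau+2)/2}\otimes\Sym^{k_\tau-2}\bigr),$$
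with $y\in Z$ acting by $\N(y_p)^w|y|^w\psi'(y)$ for a finite order Hecke character $\psi'$ totally of parity $w$. Then $B(M)\ne0$ if and only if there is a cuspidal $\pi$, holomorphic of weight $(\vec k,w)$ and with central character $\psi'^{-1}|\ |^{-w}$, such that
\begin{equation}\label{eq:JL}
\ol\rho_\pi\cong\rho\qquad\text{and}\qquad(\pi_f\otimes\Theta)^U\ne0.
\end{equation}
Let $L=\bigotimes_{v|p}L_v$ be the standard such lattice with $\Theta$ trivial, $k_\tau=w=k$ and $\psi'=\psi$. Our goal is to prove that $B(L)\ne0$.

A \emph{weight} is an absolutely irreducible coefficient module on which $Z$ acts by $\ol\epsilon\det\rho$. Weights correspond to products $\sigma=\bigotimes_{v|p}\sigma_v$, where $\sigma_v$ is an irreducible representation of $\GL_2(\F_v)$ with the same central character as $\ol L_v$. Note that $\ol L_v$ is a twist of $S_{k-2}^{\otimes e_v}$. If $M$ is as above and $B(M)\ne0$, then $B(\ol M)\neq0$, and left exactness gives $B(\sigma)\ne0$ for some weight $\sigma$ occurring in $\ol M$. In particular, the automorphy of $\rho$ provides a weight with $B(\sigma)\ne0$.

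\subsection{Classes coming from a neat level}

Fix $v_0|p$. Let $U'\subset U$ be obtained by replacing $U_{v_0}$ with $1+p^2M_2(\CO_{F_{v_0}})$, and put $\Delta=J/U'Z$. The image of $U'_{v_0}$ in $\PGL_2(F_{v_0})$ is torsion-free, as one sees from the adjoint representation. So any finite subgroup of $\CG$ fixing $gJ$ embeds in $\Delta$ after conjugation by $g$.

The augmentation of $\CO[\Delta]$ gives a short exact sequence of exact functors
\begin{equation}\label{eq:Omega}
0\to\Omega W\to IW\to W\to0,\qquad IW=W\otimes_\CO\CO[\Delta].
\end{equation}
The groups $H^j(IW)$ are the cohomology groups of $W$ at level $U'$, so $H^j(IW)_\gm=0$ for $j\ne d$. In particular $W\mapsto B(IW)$ is exact. Let $B^\circ(W)$ be the image of $B(IW)$ in $B(W)$.

\begin{lemma}\label{lem:neat}
If $B(M)=0$, then $B^\circ(W)=0$ for every subquotient $W$ of $M$. For every $W$ there is a natural isomorphism
$$B(W)/B^\circ(W)\cong H^{d+4}(\Omega^4W)_\gm.$$
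\end{lemma}

\begin{proof}
The functor $B^\circ$ preserves injections because $B$ does, and it preserves surjections because $B\circ I$ does. This gives the first assertion. The second follows by applying the long exact sequence of \eqref{eq:Omega} four times.
\end{proof}

Call a weight $\sigma$ \emph{maximal} if $B(\sigma)\ne0$ and, subject to this, the number of $v$ with $\sigma_v$ Steinberg is as large as possible. The next proof replaces characters by Steinberg representations, in the manner of \cite{ek} and \cite[\S4]{dr}.

\begin{lemma}\label{lem:max}
Let $\sigma$ be a maximal weight.
\begin{enumerate}
\item If $B^\circ(\sigma)\ne0$, then $\dim\sigma_v>1$ for all $v|p$.
\item If $p\le3$ splits completely in $F$ and $k$ is even, then some $\sigma_v$ is Steinberg.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\St_v$ be the Steinberg representation of $\GL_2(\F_v)$ over $\CO$. Suppose that $M$ is a lattice as in Section~\ref{sub:not} with all $k_\tau=2$ and $w=0$, that $U_v$ acts on $M$ by a character of the determinant, and that $B(M)\ne0$. If $\pi$ satisfies \eqref{eq:JL}, then $\pi_v$ is a twist of an infinite-dimensional unramified representation, and so contains the corresponding twist of $\St_v$. Therefore $B(M\otimes\St_v)\ne0$.

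(1) For each $v'|p$ choose a lattice $M_{v'}$ in a representation of $\GL_2(\F_{v'})$ which has a central character and whose reduction contains $\sigma_{v'}$. Take it to be a lift of $\sigma_{v'}$ when $\sigma_{v'}$ is a character or Steinberg. Let $Z$ act on $M=\bigotimes M_{v'}$ by the Teichm\"uller lift of $\ol\epsilon\det\rho$. By Lemma~\ref{lem:neat}, $B(M)\ne0$. If some $\sigma_v$ were a character, we would get $B(M\otimes\St_v)\ne0$. Every weight in the reduction of $M\otimes\St_v$ has more Steinberg factors than $\sigma$, which contradicts maximality.

(2) Here each $\sigma_v$ is a character or Steinberg, so we must rule out that $\sigma$ is a character. Suppose that it is. It suffices to find $M$ and $v$ as in the first paragraph.

If $F\ne\Q$, choose $v|p$ different from $v_0$, and let $\tilde\sigma$ be the Teichm\"uller lift of $\sigma$. As $\sigma$ embeds in $I\sigma$, we have $B(I\sigma)\ne0$, and hence $B(I\tilde\sigma)\ne0$. So we can take $M=I\tilde\sigma$.

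If $F=\Q$, we may twist $\rho$ by a power of $\ol\epsilon$ and assume that $U$ acts trivially on $\sigma$. Write $\gn=(n)$. By left exactness, restriction to a smaller level is injective after localization at $\gm$. So $H^1(\Gamma_1(n),\CO/\varpi)_\gm\ne0$. We cannot have $n\le3$, since we could then restrict further to $\Gamma_1(6)$, and $X_1(6)$ has genus zero. Thus $\Gamma_1(n)$ is free, and $H^1(\Gamma_1(n),\CO)_\gm$ is nonzero and torsion-free. Decomposing by characters gives a lattice $M$ of rank one, with trivial action of $U$, such that $B(M)\ne0$.
\end{proof}

\subsection{The Hecke action at elliptic points}\label{sub:ell}

Let $j>2d$. Restriction gives an isomorphism
\begin{equation}\label{eq:ell}
H^j(W)\cong\bigoplus_{(z,\xi)\in\CG\backslash(X\times\mathfrak h)}H^j(\Gamma_{z,\xi},W_z),
\end{equation}
where the stabilizers $\Gamma_{z,\xi}$ are finite. For $d=0$ this is the definition. For $d=1$ it holds because the equivariant cohomology of $\mathfrak h$ relative to the elliptic points vanishes in degrees above $2$; cf.\ \cite[Chapter~VII]{br}.

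Let $P\subset\CG$ be a nontrivial cyclic $p$-group fixing a point $gJ\in X$. A lift of a generator generates a totally imaginary quadratic extension $F'\subset D$ of $F$, and $P\subset\CT:=F'^\times/F^\times$. Put
$$A=\A_{F',f}^\times\subset D_f^\times,\qquad A_g=A\cap gJg^{-1}=Z\prod_xA_{g,x},$$
where $A_{g,x}=F_x'^\times\cap g_xU_xg_x^{-1}$. The stabilizer $\CT_g$ of $gJ$ in $\CT$ is finite. It is cyclic, since $\gamma\mapsto\gamma/\gamma^\iota$ embeds $\CT$ in $F'^\times$; here $\iota$ denotes complex conjugation.

The group $A$ commutes with $P$, and so acts on $H^j(P,\CF(W))$.

\begin{lemma}\label{lem:hecke}
Let $x\notin S$. On $H^j(P,\CF(W))$ we have $T_x=0$ if $x$ is inert in $F'$, and $T_x=\varpi_{x'}^{-1}+\varpi_{x''}^{-1}$ if $x$ splits as $x'x''$.
\end{lemma}

\begin{proof}
By the choice of $S$, all nontrivial elements of $P$ fix the same vertices of the tree at $x$, namely the classes of lattices stable under $\CO_{F',x}$. Write $\CF(W)=\CF'\oplus\CF''$, where $\CF'$ consists of the functions supported over these vertices and $\CF''$ of those supported over the others. The $P$-module $\CF''$ is coinduced, so only the component $\CF'\to\CF'$ of $T_x$ matters. A stable lattice $\Lambda$ has no stable sublattice of index $\N(x)$ if $x$ is inert. If $x$ splits, it has exactly two, namely $\varpi_{x'}\Lambda$ and $\varpi_{x''}\Lambda$.
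\end{proof}

The orbit $Y=AgJ/J$ lies in $X^P$, and $\prod_{z\in Y}H^j(P,W_z)$ is an $A$-stable direct summand of $H^j(P,\CF(W))$. Let $C^j_{P,g}(W)$ be its submodule of $\CT$-invariants. Then
$$C^j_{P,g}(W)=\Ind_{F'^\times A_g}^A\bigl(H^j(P,W_{gJ})^{\CT_g}\bigr),$$
which has finite length. It is the direct sum of its generalized eigenspaces $C^j_{P,g}(W)_\chi$ for the continuous characters $\chi:A/F'^\times\to\Fpbar^\times$. Restriction followed by projection gives maps $H^j(W)\to C^j_{P,g}(W)_\chi$, which are natural in $W$ and, by Lemma~\ref{lem:hecke}, Hecke equivariant.

The same lemma shows that the only eigenvalue of $T_x$ on $C^j_{P,g}(W)_\chi$ is the trace of $\mathrm{Frob}_x$ on $\Ind_{G_{F'}}^{G_F}\chi^{-1}$. Since $\rho^*$ is irreducible, this system of eigenvalues is that of $\gm$ exactly when $\rho^*\cong\Ind\chi^{-1}$.

\begin{definition}
A triple $(P,g,\chi)$ as above is \emph{attached to $\rho$} if $\rho^*\cong\Ind_{G_{F'}}^{G_F}\chi^{-1}$. It is \emph{simple} if moreover $P$ has order $p$ and is the Sylow $p$-subgroup of $\CT_g$.
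\end{definition}

For such a triple we have $\chi^\iota\ne\chi$. Let $W^{g,\chi}$ be the localization of the $\CO[A_g]$-module $W_{gJ}$ at the maximal ideal defined by $\chi$. It is a $P$-stable direct summand of $W$, and the functor $W\mapsto W^{g,\chi}$ is exact. If $C^j_{P,g}(W)_\chi\ne0$, then $H^j(P,W^{g,\chi})\ne0$. Since $P$ embeds in $\Delta$, the $P$-module $IW$ is induced. So \eqref{eq:Omega} gives natural isomorphisms with Tate cohomology:
\begin{equation}\label{eq:shift}
H^j(P,(\Omega^4W)^{g,\chi})\cong\widehat H^{j-4}(P,W^{g,\chi}).
\end{equation}

\begin{lemma}\label{lem:detect}
Let $j>2d$, and let $c\in H^j(W)$ be nonzero and killed by $\gm$. Then $c$ has nonzero image in $C^j_{P,g}(W)_\chi$ for some triple attached to $\rho$.
\end{lemma}

\begin{proof}
By \eqref{eq:ell} there is a finite $p$-subgroup $P\subset\CG$ such that $\res_Pc\in H^j(P,\CF(W))$ is nonzero. Choose $P$ minimal. In the decomposition
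$$H^j(P,\CF(W))=\prod_{z\in P\backslash X}H^j(P_z,W_z),$$
the class $\res_Pc$ is then supported on $X^P$.

Suppose that $P$ is not cyclic. For $x\notin S$ it fixes only one vertex at $x$, so $T_x$ sends functions supported on $X^P$ to functions vanishing on $X^P$. The eigenvalue of $T_x$ on $\res_Pc$ is therefore zero. By the Chebotarev density theorem $\tr\rho^*$ vanishes identically, which is impossible for an irreducible representation over $\Fpbar$.

So $P$ is cyclic. The class $\res_Pc$ is $\CT$-invariant, and hence has a nonzero component in some $C^j_{P,g}(W)_\chi$. This component is killed by $\gm$, so the triple is attached to $\rho$.
\end{proof}

\begin{lemma}\label{lem:onto}
Let $j>2d$, and let $(P,g_i,\chi)$ be finitely many simple triples such that the points $g_iJ$ lie in distinct $A$-orbits. Then the map
$$H^j(W)_\gm\to\bigoplus_iC^j_{P,g_i}(W)_\chi$$
is surjective. Moreover there are natural isomorphisms $C^j_{P,g_i}(W)_\chi\cong H^j(P,W^{g_i,\chi})^{\oplus m_i}$, with $m_i\ge1$ independent of $W$.
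\end{lemma}

\begin{proof}
Let $g$ be one of the $g_i$. Suppose that $b\in C^j_{P,g}(W)$ is supported on the $\CT$-orbit of a single point $z$. Let $\xi\in\mathfrak h$ be the fixed point of $P$. Using \eqref{eq:ell}, define $c\in H^j(W)$ to be supported on the orbit of $(z,\xi)$, with component
$$[\CT_g:P]^{-1}\operatorname{cor}_P^{\Gamma_{z,\xi}}(b_z).$$
Any conjugate of $P$ is equal to $P$ or meets it trivially. So the double coset formula gives
$$\res_Pc=[\CT_g:P]^{-1}\sum_{\gamma\in N_\CG(P)/P}\gamma b_z,$$
a sum with finitely many terms at each point of $X$. The normalizer $N_\CG(P)$ is either $\CT$ or $\CT\sqcup w\CT$, where $w$ induces $\iota$ on $F'$. Accordingly $\res_Pc$ is $b$ or $b+wb$. By linearity, $b$ (respectively $b+wb$) lies in the image of $\res_P$ for every $b\in C^j_{P,g}(W)$. If $b$ is in the $\chi$-part, then $wb\in C^j_{P,wg}(W)_{\chi^\iota}$, which has zero projection to every $\chi$-part. This proves surjectivity on $H^j(W)$, and the target is already local at $\gm$.

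The group $\CT_g/P$ has order prime to $p$ and $\chi$ is trivial on it, so it acts trivially on $H^j(P,W^{g,\chi})$. Let $A_1/F'^\times A_g$ be the Sylow $p$-subgroup of the finite abelian group $A/F'^\times A_g$. Restricting functions from $A$ to $A_1$ identifies $C^j_{P,g}(W)_\chi$ with $\Ind_{F'^\times A_g}^{A_1}H^j(P,W^{g,\chi})$. This gives the last assertion, with multiplicity $[A_1:F'^\times A_g]$.
\end{proof}

\subsection{A trace identity when there is no lift}

\begin{proposition}\label{prop:trace}
Suppose that $B(L)=0$, and let $(P,g,\chi)$ be a simple triple. Let $Q$ be the direct sum of the modules $\sigma^{g,\chi}$, where $\sigma$ runs with multiplicity over the Jordan--H\"older factors of $\ol L$. Let $r_1,\dots,r_s$ be the sizes of those Jordan blocks of a generator of $P$ on $Q$ which have size less than $p$. Put
$$\theta=\sum_{1\ne\gamma\in P}\tr(\gamma\mid L^{g,\chi}).$$
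Then $\theta=-\sum r_i$ if $d=0$, and $\theta=\sum(p-r_i)$ if $d=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:neat}, we have $B(W)\cong H^{d+4}(\Omega^4W)_\gm$ for every subquotient $W$ of $L$. Taking $W=L$ and applying Lemma~\ref{lem:onto} and \eqref{eq:shift}, we get
\begin{equation}\label{eq:van}
\widehat H^d(P,L^{g,\chi})=0.
\end{equation}
Next let $0\to W'\to W\to W''\to0$ be an exact sequence of subquotients of $\ol L$. Since $B(W')\to B(W)$ is injective, the long exact sequence shows that
$$H^{d+3}(\Omega^4W)_\gm\to H^{d+3}(\Omega^4W'')_\gm$$
is surjective. By Lemma~\ref{lem:onto} and \eqref{eq:shift}, so is $\widehat H^{d-1}(P,W^{g,\chi})\to\widehat H^{d-1}(P,(W'')^{g,\chi})$. Therefore
\begin{equation}\label{eq:inj}
\widehat H^d(P,(W')^{g,\chi})\to\widehat H^d(P,W^{g,\chi})\quad\text{is injective.}
\end{equation}

Put $M=L^{g,\chi}$ and $\nu=\sum_{\gamma\in P}\gamma$. Orthogonality of characters gives
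$$p\rk M^P=\dim Q+\theta.$$
Suppose that $d=0$. Then \eqref{eq:van} says that $\nu M=M^P$, and as $M^P$ is saturated we get $\dim\nu\ol M=\rk M^P$. By \eqref{eq:inj}, the function $W\mapsto\dim\nu W^{g,\chi}$ is additive on subquotients of $\ol L$. Hence $\rk M^P=\dim\nu Q$. This is the number of blocks of size $p$, which is $(\dim Q-\sum r_i)/p$.

Suppose that $d=1$. Then \eqref{eq:van} gives $\dim\ol M^P=\rk M^P$, and by \eqref{eq:inj} the function $W\mapsto\dim(W^{g,\chi})^P$ is additive. Hence $\rk M^P=\dim Q^P$. This is the total number of blocks, which is $(\dim Q+\sum(p-r_i))/p$.
\end{proof}

\subsection{Proof of Theorem~\ref{local}}\label{sub:end}

Assume that $k$ satisfies the hypotheses of the theorem and that $B(L)=0$. Let $\sigma$ be a maximal weight. If $B^\circ(\sigma)\ne0$, then $\sigma$ occurs in $\ol L$ by Lemma~\ref{lem:max}(1) and Proposition~\ref{prop:JH}, and this contradicts Lemma~\ref{lem:neat}. So $B(\sigma)/B^\circ(\sigma)\ne0$. Lemmas~\ref{lem:neat} and~\ref{lem:detect}, together with \eqref{eq:shift}, now give a triple $(P_0,g_0,\chi)$ attached to $\rho$ such that
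\begin{equation}\label{eq:start}
\widehat H^d(P_0,\sigma^{g_0,\chi})\ne0.
\end{equation}
In particular $\sigma^{g_0,\chi}\ne0$. So $\chi|_Z=\ol\epsilon\det\rho$, and $\chi$ is trivial on $\prod_{x\nmid p}A_{g_0,x}$.

Let $P$ be the subgroup of order $p$ in $P_0$, and let $u\in F'^\times$ represent a generator. Since $u\in g_0UZg_0^{-1}$, the element $u^p\in F^\times$ generates the $p$th power of an ideal. Thus $\rho$ is badly dihedral, and so $k\ge5$ if $p=2$. Also $u/u^\iota\in F'$ is a primitive $p$th root of unity, so $p-1$ divides $2e_v$ for all $v|p$. Lemma~\ref{lem:rich} therefore applies to every $\ol L_v$.

We now change $g_0$ at the primes above $p$. For each $v|p$, the element $u$ fixes some but not all vertices of the tree at $v$. Hence it fixes a vertex while moving one of its neighbours. Choose $g_v$ to represent such a vertex, and put $g_x=g_{0,x}$ for $x\nmid p$. Then $g_v^{-1}ug_v$ has nontrivial unipotent image in $\PGL_2(\F_v)$. This has two consequences.

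First, the Sylow $p$-subgroup of the cyclic group $\CT_g$ embeds in $\PGL_2(\F_v)$, which has no element of order $p^2$. So $(P,g,\chi)$ is simple.

Second, the image of $A_{g,v}$ in $\GL_2(\F_v)$ centralizes a nontrivial unipotent element, so $A_{g,v}$ is generated by $\CO_{F_v}^\times$ and a pro-$p$ group. In view of the properties of $\chi$ noted above, $W^{g,\chi}=W$ for every subquotient $W$ of $L$.

\subsubsection*{The general case}
Suppose that $\ol L_v$ is rich for some $v$. Let $1\ne\gamma\in P$ and $\zeta=\gamma/\gamma^\iota$. The eigenvalues of $\gamma$ on $L$ are roots of unity. On the factor of $L$ indexed by $\tau$ they are proportional to the images of $1,\zeta,\dots,\zeta^{k-2}$ under an extension of $\tau$ to $F'$. Therefore
$$|\tr(\gamma\mid L)|^2=\N_{F'/\Q}(1+\zeta+\dots+\zeta^{k-2})\in\{0,1\},$$
since the sum is zero or a cyclotomic unit. In the notation of Proposition~\ref{prop:trace}, we get $|\theta|\le p-1$.

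On the other hand, take a semisimple $V'$ which exhibits the richness of $\ol L_v$. Tensor it with a factor of $\ol L_{v'}$ of dimension prime to $p$ for each $v'\ne v$. The result is a direct summand of $Q$ whose dimension is divisible by $p$. It is not free over $P$, because it has a summand of dimension prime to $p$. Its blocks of size less than $p$ therefore contribute positive multiples of $p$ to both $\sum r_i$ and $\sum(p-r_i)$. Proposition~\ref{prop:trace} gives $|\theta|\ge p$, a contradiction.

\subsubsection*{The remaining cases}
By Lemma~\ref{lem:rich} we may now assume that $p$ splits completely in $F$, and that either $p=3$ and $k$ is even, or $(p,k)=(2,6)$. By Lemma~\ref{lem:max}(2), some $\sigma_v$ is Steinberg, and hence projective over $\GL_2(\F_p)$. If $g_0^{-1}P_0g_0$ mapped injectively to $\PGL_2(\F_v)$, then $\sigma$ would be free over $P_0$, contrary to \eqref{eq:start}. This finishes the case $p=3$, as the kernel of $\PGL_2(\Z_3)\to\PGL_2(\F_3)$ is torsion-free.

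Let $(p,k)=(2,6)$. The group $\PGL_2(\Z_2)$ has no element of order $4$, since such an element would satisfy $\tr^2=2\det$. So $P_0=P$, every triple attached to $\rho$ is simple, and $g_0^{-1}ug_0$ has trivial image in $\PGL_2(\F_v)$. Modify $g$ by putting $g_v=g_{0,v}$ at this one place. Then
$$L^{g,\chi}=L_v^\chi\otimes\bigotimes_{v'\ne v}L_{v'},$$
where $L_v^\chi$ is the $\chi$-part of $L_v$ for the action of $A_{g,v}$. On each $L_{v'}$, and on $L_v$, the eigenvalues of $u$ are proportional to $1,-1,1,-1,1$.

The abelian group $A_{g,v}$ is either pro-$2$ or the product of $\mu_3$ and a pro-$2$ group. In the first case $L_v^\chi=L_v$ and $|\theta|=1$. In the second, $\chi$ is nontrivial on $\mu_3$, because it occurs in the Steinberg representation $\sigma_v$. In coordinates $t_1,t_2$ diagonalizing $F_v'^\times$, the space $L_v^\chi[1/2]$ is then spanned by the monomials $t_1^it_2^{4-i}$ with $i\in\{0,3\}$ or with $i\in\{1,4\}$. Hence $\theta=0$.

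In both cases $|\theta|\le1$ and $\rk L_v^\chi\ge2$. Now $u$ acts trivially on $\ol L_v$, and each $\ol L_{v'}$ has a one-dimensional factor. So $Q$ has at least two blocks of size $1$, and Proposition~\ref{prop:trace} gives $|\theta|\ge2$. This contradiction completes the proof of Theorem~\ref{local}, and hence of Theorem~\ref{main}. \qed

\section{Optimality of the bound}\label{sec:sharp}

\subsection{The case of odd $p$}

We prove Theorem~\ref{sharp}(1). Let $v$ be the prime of $F$ above $p$. By Hilbert's irreducibility theorem with approximation, there is an elliptic curve $\mathcal E/\Q$ whose $j$-invariant has $p$-adic valuation $-1$ and whose mod $p$ representation is surjective. The image of $G_F$ contains $\SL_2(\F_p)$, so $\mathcal E[p]|_{G_F}$ is absolutely irreducible and is not induced. It is automorphic, by the modularity of $\mathcal E$ and quadratic base change.

The character $\ol\epsilon|_{I_v}$ corresponds to the character $y\mapsto y^{p+1}$ of $\F_v^\times$, which is a square. By class field theory there is a character $\alpha:G_F\to\Fpbar^\times$ with $\alpha^2|_{I_v}=\ol\epsilon^{\,k-2}|_{I_v}$. Then $\rho=\alpha\otimes\mathcal E[p]$ is irreducible and automorphic, and it satisfies \eqref{eq:det}.

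Suppose that $\rho$ arises from some $\pi$ of weight $k=p^2-p+1$ which is unramified at $v$. Apply Section~\ref{sec:lift} with the conductor and character of $\pi$. Then $B(\sigma)\ne0$ for some factor $\sigma$ of $\ol L$, and $\sigma$ is not Steinberg by Lemma~\ref{lem:noSt}. No triple is attached to $\rho$, so $B^\circ(\sigma)=B(\sigma)$ by Lemmas~\ref{lem:neat} and~\ref{lem:detect}.

Being non-Steinberg, $\sigma$ occurs in the reduction of a lattice $M$ in a character or an irreducible principal series representation of $\GL_2(\F_v)$. Let $Z$ act on $M$ by the Teichm\"uller lift of $\ol\epsilon\det\rho$. Then $B(M)\ne0$ by Lemma~\ref{lem:neat}. So $\rho\cong\ol\rho_{\pi'}$, where $\pi'$ has parallel weight $2$ and $\pi'_v$ is an at most tamely ramified principal series.

Choose a finite tamely ramified extension $K/F_v$ containing $\mu_p$, over which $\alpha$ becomes trivial, $\mathcal E$ becomes a Tate curve, and the characters of $\pi'_v$ become unramified. By \cite[Theorem~1]{sk}, $\rho_{\pi'}|_{G_K}$ is crystalline, with Hodge--Tate weights $0$ and $1$ after a Tate twist. Such a representation comes from a $p$-divisible group \cite[Corollary~2.2.6]{ki}. It follows that $\mathcal E[p]$ extends to a finite flat group scheme $H$ over $\CO_K$.

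Let $H'\subset H$ be the closure of $\mu_p\subset\mathcal E[p]$. The generic isomorphism $\Z/p\Z\to H/H'$ extends over $\CO_K$ by properness, and $H'\to\mu_p$ extends by Cartier duality. Pulling back and pushing out, we obtain an extension of $\Z/p\Z$ by $\mu_p$ over $\CO_K$ which is killed by $p$ and has generic fibre $\mathcal E[p]$. So the class of the Tate parameter in $K^\times/K^{\times p}$ lies in
$$H^1_{\mathrm{fppf}}(\CO_K,\mu_p)=\CO_K^\times/\CO_K^{\times p}.$$
But its valuation is the ramification index of $K/\Q_p$, which is prime to $p$. This is a contradiction. \qed

\subsection{The case $p=2$}

We prove Theorem~\ref{sharp}(2). Put $F'=F(\sqrt{-3})=F(\sqrt{-35})$. The extensions $F'/F$ and $F(\sqrt5)/F$ are unramified at all finite places. The prime $2$ splits in $F$, and both primes above it are inert in $F'$. If $\gp_3,\gp_5,\gp_7$ denote the ramified primes of $F$, then
$$\psi(\gp_3)=\psi(\gp_7)=-1,\qquad\psi(\gp_5)=1,$$
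and $\gp_3$ splits in $F'$.

The polynomial $X^3+2X-2$ has discriminant $-140$ and is Eisenstein at $2$. So $\rho\cong\rho^*\cong\Ind\chi^{-1}$ for a cubic character $\chi$ of $G_{F'}$ which is ramified exactly at the two primes above $2$. In particular $\rho|_{G_{F_v}}$ is irreducible for $v|2$, and $F'$ is the only quadratic extension from which $\rho$ is induced.

Take an algebraic Hecke character of $F'$ whose infinity type is a CM type. A suitable power of it is unramified and has trivial reduction. Multiplying this power by the Teichm\"uller lift of $\chi$ and inducing, we see that $\rho$ is automorphic with trivial prime-to-$2$ conductor. Also $\psi$ is totally even and $\det\rho=1=\ol\psi\,\ol\epsilon^{\,3}$. So all hypotheses of Theorem~\ref{main} hold, apart from the bound on $k$. Here $d=0$.

\begin{lemma}\label{lem:wt2}
The representation $\rho$ does not arise from any $\pi$ of weight $((2,2),0)$, conductor $\CO_F$ and central character $\psi$.
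\end{lemma}

\begin{proof}
We compute the dimension of the corresponding space of forms on $D^\times$ by Eichler's method \cite[Chapter~V]{vi}. If $\gamma\in\CG$ fixes a point of $X$, then the reduced norm of a representative generates the square of an ideal $\mathfrak a$, and we put $\eta(\gamma)=\psi(\mathfrak a)$. The dimension is
\begin{equation}\label{eq:eichler}
\sum_{z\in\CG\backslash X}\frac1{|\Gamma_z|}\sum_{\gamma\in\Gamma_z}\eta(\gamma)
=\frac{\zeta_F(-1)}2+\frac12\sum_K\sum_\gamma m(K)\,n(\gamma)\,\eta(\gamma).
\end{equation}
On the right, $K$ runs over the totally imaginary quadratic extensions of $F$, with characters $\omega_K$, and $\gamma$ runs over the nontrivial elements of $K^\times/F^\times$ that fix a point of $X$. The factor $m(K)=\frac12L(0,\omega_K)$ is the mass of the fixed points belonging to the maximal order of $K$. The other orders are accounted for by
$$n(\gamma)=\sum_{\mathfrak f|\mathfrak f_\gamma}\N(\mathfrak f)\prod_{x|\mathfrak f}\Bigl(1-\frac{\omega_K(x)}{\N(x)}\Bigr),$$
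where $\mathfrak f_\gamma$ is the conductor of the order $\CO_F+\mathfrak a^{-1}\gamma$.

Siegel's formula \cite{za}, with $\sigma_1$ the sum of divisors, gives
$$\zeta_F(-1)=\frac1{60}\sum_{b\text{ odd},\,|b|\le9}\sigma_1\Bigl(\frac{105-b^2}4\Bigr)=\frac{2(42+60+42+24+12)}{60}=6.$$
The order of $\gamma$ is $2$, $3$ or $6$; order $4$ is excluded because $2$ is unramified in $F$. Elements of order $2$ are of the form $\sqrt{-\delta}$, where $\delta$ is totally positive and generates the square of an ideal. By genus theory, $\delta\in\{1,3,5,7\}$ up to squares. For these four values, $L(s,\omega_K)$ is the product of the Dirichlet $L$-functions of discriminants
$$(-4,-420),\quad(-3,-35),\quad(-20,-84),\quad(-7,-15),$$
whose class numbers are $(1,8)$, $(1,2)$, $(2,4)$ and $(1,2)$. We obtain the following table, in which each of the last two columns represents two elements.
$$\begin{array}{c|cccccc}
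\gamma&\sqrt{-1}&\sqrt{-5}&\sqrt{-7}&\sqrt{-3}&\zeta_3^{\pm1}&1-\zeta_3^{\pm1}\\ \hline
m(K)&2&4&1&1/3&1/3&1/3\\
\mathfrak f_\gamma&(1)&(1)&(2)&(2)&\gp_3&(1)\\
n(\gamma)&1&1&4&16&3&1\\
\eta(\gamma)&1&1&-1&-1&1&-1
\end{array}$$
So \eqref{eq:eichler} equals $3+\frac12\bigl(2+4-4-\frac{16}3+2-\frac23\bigr)=2$.

There are thus at most two representations $\pi$ with the given weight, conductor and central character. The four characters of $\mathrm{Gal}(F'(\sqrt5)/F)$ permute them by twisting. Each $\pi$ is therefore fixed by a nontrivial twist, and so is induced from a Hecke character $\lambda$ of a quadratic extension.

If $\ol\rho_\pi\cong\rho$, this extension is $F'$. Then $\lambda$ is unramified at all finite places, and its restriction to $\A_F^\times$ is $\psi\omega_{F'}$. Choose complex embeddings for the two infinite places of $F'$ which agree on $\sqrt{-3}$. The infinite components of $\lambda$ are $(z/|z|)^{\pm1}$, and the two signs are opposite because $\lambda$ is trivial on the global unit $\zeta_3$. Evaluating $\lambda$ on $\sqrt{-3}$ now gives $1=\psi(\gp_3)\omega_{F'}(\gp_3)=-1$, a contradiction.
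\end{proof}

We now compare weight $4$ with weight $2$. Consider the coefficient modules
$$M_1=\bigotimes_{v|2}\bigl({\det}^{-1}\otimes\Sym^2\CO^2\bigr),\qquad M_2=\bigotimes_{v|2}\CO[\mathbf P^1(\F_v)],$$
with $Z$ acting by $\psi$ on both. Twisting by a power of $|\det|$ does not change a mod $2$ Galois representation, so we must prove that $B(M_1)=0$.

If $B(M_2)\ne0$, then $\rho$ arises from some $\pi$ of weight $((2,2),0)$, central character $\psi$ and conductor dividing $2$. For $v|2$ the component $\pi_v$ cannot be special, since $\rho|_{G_{F_v}}$ would then be reducible (see \cite{sk} and \cite[Remark~4.1]{dr}). So $\pi$ has conductor $\CO_F$, contrary to Lemma~\ref{lem:wt2}. Hence $B(M_2)=0$, and it suffices to show that $B(M_1)$ and $B(M_2)$ have the same rank.

Over $\GL_2(\F_2)$, both $\Sym^2$ and $\F_2[\mathbf P^1(\F_2)]$ are the direct sum of the trivial and Steinberg representations. So $\ol M_1\cong\ol M_2$. Since
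$$\dim B(\ol M_i)=\rk B(M_i)+\dim H^1(M_i)_\gm[\varpi],$$
we need only show that the last term is the same for $i=1,2$.

Embed $F'$ in $D$, and let $P$ be generated by $u=\sqrt{-3}$. For $x\nmid2$, the vertices fixed by $u$ form a single $F_x'^\times$-orbit. For $v|2$ they form two orbits: the \emph{central} vertex, belonging to the order $\Z_2[\zeta_3]$, and its three neighbours, belonging to $\Z_2[\sqrt{-3}]$. So $A$ has four orbits on $X^P$. As $\PGL_2(\Z_2)$ has no element of order $4$, every triple attached to $\rho$ is simple. By the Skolem--Noether theorem, each is conjugate under $\CG$ to one of the form $(P,g,\chi)$. Lemmas~\ref{lem:detect} and~\ref{lem:onto} therefore give an isomorphism
$$H^1(W)_\gm\cong\bigoplus_gH^1(P,W^{g,\chi})^{\oplus m_g},$$
where $g$ runs over representatives of the four orbits. For any $\CO[P]$-lattice $M$ we have
$$\dim H^1(P,M)[\varpi]=\dim\ol M^P-\tfrac12\bigl(\rk M+\tr(u\mid M)\bigr).$$
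The lattices $M_1^{g,\chi}$ and $M_2^{g,\chi}$ have isomorphic reductions, so it remains to compare the traces of $u$ on them.

Each trace is $\eta(u)$ times a product of two local traces. At a neighbour of the central vertex, $A_{g,v}$ is pro-$2$ and the $\chi$-part is the whole local factor. There $u$ has trace $-1$ on $\det^{-1}\otimes\Sym^2$. It acts on $\mathbf P^1(\F_2)$ as a transposition, with trace $+1$. At the central vertex, $\chi$ is nontrivial on $\mu_3\subset A_{g,v}$ and both $\chi$-parts have rank one. The first is a root space, on which $u$ acts by $u/u^\iota=-1$. On the second $u$ acts by $+1$, because $u\equiv1\bmod2\Z_2[\zeta_3]$.

So the local traces are always $-1$ for $M_1$ and $+1$ for $M_2$. As there are two places above $2$, their products agree. Therefore $B(M_1)=0$. \qed

\end{document}
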